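\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\renewcommand{\theta}{\vartheta}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\MA}{MA}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title[Strong stability of entropy waves]{Strong stability of entropy waves among vanishing dissipation limits, including the monatomic gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

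\begin{document}

\begin{abstract}
We prove that entropy waves of the three-dimensional Euler system are stable among vanishing dissipation limits of the Navier--Stokes--Fourier system for every adiabatic exponent $\gamma\ge 5/3$. Faile, Lacroix-Violet, and Vasseur proved this for $\gamma>2$ and asked about the monatomic gas $\gamma=5/3$. We also show that the density converges strongly, and we remove the upper and lower bounds on the temperature of the wave. For unperturbed data with such bounds, we prove uniqueness of the limit for all $\gamma\ge4/3$.
\end{abstract}

\maketitle

\section{Introduction}
We study the Euler equations for a compressible gas on $\T^3=\R^3/\mathbb Z^3$,
\begin{equation}\label{eq:euler}
\left\{\begin{aligned}
\partial_t\rho+\dv(\rho u)&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p_M&=0,\\
\partial_t\big(\tfrac12\rho|u|^2+\rho e_M\big)+\dv\big((\tfrac12\rho|u|^2+\rho e_M+p_M)u\big)&=0.
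\end{aligned}\right.
\end{equation}
The pressure $p_M$ and the internal energy $e_M$ are functions of the density $\rho$ and the temperature $\theta$. An \emph{entropy wave} is a solution with constant velocity and pressure. Its density need not have any regularity, so the weak--strong principle of Dafermos and DiPerna \cite{Daf,DiP} does not apply. Moreover, in several dimensions entropy conditions do not in general single out one weak solution \cite{DS,CDK}. We therefore ask for stability among limits of the Navier--Stokes--Fourier system
\begin{equation}\label{eq:nsf}
\left\{\begin{aligned}
\partial_t\rho+\dv(\rho u)&=0,\\
\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla p&=\nu\dv\St,\\
\partial_t\E+\dv\big((\E+p)u-\nu\St u+\kappa\mathbf q\big)&=0,
\end{aligned}\right.
\end{equation}
where $p=p_M+\frac a3\theta^4$ and $\E=\frac12\rho|u|^2+\rho e_M+a\theta^4$. The parameters $\kappa,a,\nu\in(0,1]$ measure heat conduction, radiation, and viscosity. The constitutive relations are those of the existence theory of Feireisl and Novotn\'y \cite{FN}, and are listed in Section~\ref{sec:const}. In particular,
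\[
p_M=(\gamma-1)\rho e_M\ge P_\infty\rho^\gamma
\]
for constants $\gamma>1$ and $P_\infty>0$. We say that $U_0=(\rho_0,u_0,\theta_0)$ has \emph{finite energy} if
\[
\rho_0\ge0,\quad \int_{\T^3}\rho_0\,dx>0,\quad \theta_0>0,\quad \rho_0|u_0|^2+p_M(\rho_0,\theta_0)+\theta_0^4\in L^1(\T^3).
\]

\begin{definition}\label{def:limit}
Let $U_0$ have finite energy. Limits of triples $(\rho,m,\E)$ are taken weakly-$*$ in
\[
L^\infty(0,T;L^\gamma(\T^3))\times L^\infty(0,T;L^{\frac{2\gamma}{\gamma+1}}(\T^3))\times L^\infty(0,T;\mathcal M(\T^3))\quad\text{for all }T>0,
\]
where $\mathcal M$ is the space of finite measures. For fixed $a$ and $\nu$, a \emph{non-conducting limit} $U^{a,\nu}$ is a limit of $(\rho^\kappa,\rho^\kappa u^\kappa,\E^\kappa)$ along a sequence $\kappa\to0$ of admissible solutions of \eqref{eq:nsf} with data $U_0$ (see Definition~\ref{def:sol}). A \emph{vanishing dissipation solution} with data $U_0$ is a limit of non-conducting limits $U^{a_j,\nu_j}$ with $(a_j,\nu_j)\to(0,0)$.
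\end{definition}

These topologies are metrizable on bounded sets. By a diagonal argument, the definition therefore includes the solutions of \cite{FLV}, which are obtained by sending $\kappa$, then $a$, then $\nu$ to zero. Admissible solutions exist for $\gamma>3/2$ (see \cite{FN,JJN} and the discussion in \cite{FLV}), and conservation of energy then provides the limits above. Our proofs do not use the existence theory.

Vasseur and Wang \cite{VW} justified the inviscid limit to a one-dimensional contact discontinuity by the relative entropy method. Kang, Vasseur, and Wang \cite{KVW} treated planar contact discontinuities without shear in three dimensions, using a weight transported by the viscous flow. Faile, Lacroix-Violet, and Vasseur \cite{FLV} adapted this approach to the system \eqref{eq:nsf} and to all entropy waves whose density and temperature are bounded above and away from zero. Both three-dimensional results require $\gamma>2$. In \cite{FLV} the density converges only weakly, unless the wave takes two values, and the case $\gamma=5/3$ is raised as a question. For smooth Euler solutions, the vanishing dissipation limit from \eqref{eq:nsf} is due to Feireisl \cite{Fei16}. More recently, Gong, He, Liu, and Wang \cite{GHLW} let viscosity and conductivity vanish at the same rate, for strong solutions close to a planar contact layer of small amplitude.

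\subsection{Main results}
In the frame in which it is at rest, an entropy wave with pressure $\bar p>0$ has the conservative variables
\begin{equation}\label{eq:wave}
V=(\bar\rho(x),0,\bar\E),\qquad \bar\E=\frac{\bar p}{\gamma-1},\qquad 0\le\bar\rho\le(\bar p/P_\infty)^{1/\gamma}.
\end{equation}
We allow every measurable $\bar\rho$ in this range. The two endpoints correspond to infinite and to zero temperature.

\begin{theorem}\label{thm:main}
Let $\gamma\ge5/3$ and let $V$ be as in \eqref{eq:wave}. Let $U_0^n$ be finite energy data such that
\begin{equation}\label{eq:data}
\big(\rho_0^n,\ \rho_0^n|u_0^n|^2,\ p_M(\rho_0^n,\theta_0^n)\big)\to(\bar\rho,0,\bar p)\quad\text{in }L^1(\T^3).
\end{equation}
Let $(\rho^n,m^n,\E^n)$ be any vanishing dissipation solutions with these data. Then for every $T>0$,
\begin{align*}
\rho^n&\to\bar\rho&&\text{strongly in }L^\infty(0,T;L^\gamma(\T^3)),\\
m^n&\to0&&\text{strongly in }L^\infty(0,T;L^{\frac{2\gamma}{\gamma+1}}(\T^3)),\\
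\E^n&\to\bar\E&&\text{strongly in }L^\infty(0,T;\mathcal M(\T^3)).
\end{align*}
\end{theorem}

For unperturbed data we can treat a range of exponents that contains the whole interval $\gamma>3/2$.

\begin{theorem}\label{thm:unique}
Let $\gamma\ge4/3$ and $U_0=(\bar\rho,0,\bar\theta)$, where $p_M(\bar\rho,\bar\theta)=\bar p$ and $\bar\theta,1/\bar\theta\in L^\infty(\T^3)$. For each fixed $\nu$, any non-conducting limits $U^{a,\nu}$ with data $U_0$ converge to $V$ as $a\to0$. Hence $V$ is the only solution obtained by sending $\kappa$, then $a$, then $\nu$ to zero.
\end{theorem}

\subsection{Remarks on Theorem~\ref{thm:main}}
\begin{itemize}
\item Theorem~\ref{thm:main} contains \cite[Theorem 1.2]{FLV}. Indeed, suppose that $\bar\rho>0$ a.e.\ and that the conservative variables of $U_0^n$ converge to $V$ in $L^1$. Then the kinetic energy tends to zero in measure and is dominated by the total energy, so \eqref{eq:data} holds. We need neither convergence in $L^2$ nor a uniform bound on $\norm{\theta_0^n}_{L^4}$.
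\item The result is quantitative; see Proposition~\ref{prop:main}. The bounds on $m$ and $\E$ are uniform in time and do not involve the profile $\bar\rho$.
\item Two questions remain open. For $3/2<\gamma<5/3$ we prove uniqueness, but not stability. Also, as in \cite{KVW,FLV}, the conductivity is the first parameter to vanish, so limits with $\kappa$ comparable to $\nu$ are not covered.
\end{itemize}

\subsection{Proof strategy}
We measure the pressure through $w=p_M^{1/\gamma}$. Put $\bar w=\bar p^{1/\gamma}$ and $c_0=\frac{\gamma}{\gamma-1}\bar w^{\gamma-1}$, and define
\[
\Pi(w)=\frac{w^\gamma}{\gamma-1}-c_0w+\bar p,\qquad \D_0=\int_{\T^3}\frac12\rho_0|u_0|^2+\Pi(w_0)\,dx.
\]
The function $\Pi$ is strictly convex, with $\Pi(\bar w)=\Pi'(\bar w)=0$. We also set $\hat\rho=2(\bar p/P_\infty)^{1/\gamma}$ and
\[
\mathcal G(y)=\begin{cases}y^2,&|y|\le1,\\2|y|-1,&|y|>1,\end{cases}\qquad
\omega(\ell)=\sup_{|y|\le\ell}\norm{\bar\rho(\cdot+y)-\bar\rho}_{L^1(\T^3)}.
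\]
Theorem~\ref{thm:main} is a consequence of the following estimates.

\begin{proposition}\label{prop:main}
Let $\gamma\ge5/3$ and let $(\rho,m,\E)$ be a vanishing dissipation solution with finite energy data $U_0$. For every $\ell>0$ and a.e.\ $t>0$,
\begin{gather}
\int_{\T^3}\frac{|m|^2}{2\rho}\,dx\le\D_0,\label{eq:est1}\\
\norm{\E-\bar\E}_{\mathcal M}+\int_{\T^3}(\rho-\hat\rho)_+^\gamma\,dx\le C\big(\D_0+\sqrt{\D_0}\big),\label{eq:est2}\\
\int_{\T^3}\mathcal G(\rho-\bar\rho)\,dx\le C\Big(\norm{\rho_0-\bar\rho}_{L^1}+\D_0+\sqrt{\D_0}+\omega(\ell)+\frac{t^2\D_0}{\ell^2}\Big).\label{eq:est3}
\end{gather}
The constant $C$ depends only on $\gamma$, $P_\infty$, and $\bar p$.
\end{proposition}

By conservation of momentum, \eqref{eq:est1} is an equality when $u_0$ is constant and $w_0=\bar w$. If $\bar\rho\in BV$, the last two terms in \eqref{eq:est3} can be made $O((t^2\D_0)^{1/3})$.

The idea is that $w=\rho\Phi(s_M)$, where $s_M$ is the specific entropy and $\Phi$ is increasing and convex. If $s_M$ increases along particle paths, then $\int w\,dx$ increases, and conservation of energy gives \eqref{eq:est1}. To justify this we transport a weight by the viscous velocity, as in \cite{KVW,FLV}. We transport the entropy of the initial data rather than the temperature of the wave, which is why no bounds on the wave are needed. The variable $w$ is familiar from viscous models with transported entropy \cite{MMM}.

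The commutator lemma of DiPerna and Lions \cite{DL} asks that the densities of mass and entropy be square integrable. This is the origin of the condition $\gamma>2$ in \cite{FLV}. We show in Section~\ref{sec:shift} that $L^{4/3}$ suffices for the entropy, because it is nonnegative. This is in the spirit of the work of Bru\`e, Colombo, and De Lellis \cite{BCD} on positive solutions of the continuity equation. The radiative entropy lies in $L^{4/3}$, so the comparison can be made while $a$ and $\nu$ are still fixed. The $L^2$ bound on the mass density is then allowed to depend on $a$ and $\nu$, and we can obtain it from the momentum equation.

\begin{proposition}\label{prop:density}
Let $\gamma\ge5/3$. Every admissible solution with finite energy data $U_0$ satisfies
\[
\int_0^T\!\!\int_{\T^3}\rho^{1/3}p\,dx\,dt\le C,
\]
where $C$ depends on $T$, $a$, $\nu$, $U_0$, and the constitutive relations, but not on $\kappa$. In particular, $\rho$ is bounded in $L^2((0,T)\times\T^3)$ uniformly in $\kappa$.
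\end{proposition}

The classical pressure estimate \cite{Lio} gives the exponent $5\gamma/3-1$, which reaches $2$ only when $\gamma\ge9/5$. For inviscid flows, the bound on $\rho^{1/3}p$ is due to Serre \cite{Ser}, and we use his idea of testing the equations with a solution of a Monge--Amp\`ere equation in space and time. Hong, Peng, and Zhu \cite{HPZ} brought convex test functions with bounded Hessian to the barotropic Navier--Stokes system, and obtained an exponent above $3/2$ when $\gamma>4/3$. At $\gamma=5/3$ we cannot afford any loss in Serre's exponent, and our viscosity is unbounded. We alternate between truncating the spatial Hessian and restoring the determinant through an obstacle problem. Each step gives up some convexity, but only on a set whose measure decays geometrically.

Section~\ref{sec:prelim} contains the assumptions and the basic bounds. Proposition~\ref{prop:density} is proved in Section~\ref{sec:density}. Proposition~\ref{prop:main} and the two theorems are proved in Section~\ref{sec:proof}.

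\section{Preliminaries}\label{sec:prelim}
We write $Q_T=(0,T)\times\T^3$ and $L^r_tL^q_x=L^r(0,T;L^q(\T^3))$. Integrals in $x$ are over $\T^3$.

\subsection{Constitutive relations}\label{sec:const}
Apart from the range of $\gamma$, all the following assumptions are made in \cite{FLV}. The stress and the heat flux are
\[
\St=\mu(\theta)\big(\nabla u+\nabla^Tu-\tfrac23(\dv u)I\big)+\lambda(\theta)(\dv u)I,\qquad \mathbf q=-K(\theta)\nabla\theta.
\]
The coefficients are $C^1$, and for some $\Lambda>0$,
\[
\frac{1+\theta}\Lambda\le\mu\le\Lambda(1+\theta),\qquad 0\le\lambda\le\Lambda(1+\theta),\qquad \frac{1+\theta^3}\Lambda\le K\le\Lambda(1+\theta^3).
\]
With $Z=\rho\theta^{-1/(\gamma-1)}$, the molecular pressure, energy, and entropy are
\[
p_M=(\gamma-1)\rho e_M=\theta^{\frac\gamma{\gamma-1}}P(Z),\qquad s_M=\mathcal S(Z).
\]
Here $P\in C^1([0,\infty))$, $P'>0$, $P(Z)=Z$ near $0$, and
\[
\mathcal S'(Z)=-\frac{\gamma P(Z)-ZP'(Z)}{(\gamma-1)Z^2}<0,\qquad \lim_{Z\to\infty}\mathcal S(Z)=0,\qquad \lim_{Z\to\infty}\frac{P(Z)}{Z^\gamma}=P_\infty>0.
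\]
The total entropy density is $\sigma=\rho s_M+\frac{4a}3\theta^3\ge0$, where $\rho s_M=0$ in vacuum.

The function $\mathcal S$ is a decreasing $C^1$ diffeomorphism of $(0,\infty)$. Define $\Phi$ by $\Phi(\mathcal S(Z))=P(Z)^{1/\gamma}/Z$. Then $w=\rho\Phi(s_M)$, and differentiation gives
\[
\Phi'(\mathcal S(Z))=\frac{\gamma-1}\gamma P(Z)^{\frac1\gamma-1}.
\]
Thus $\Phi\in C^1([0,\infty))\cap C^2((0,\infty))$ is increasing and strictly convex, with $\Phi(0)=P_\infty^{1/\gamma}$. Consequently
\begin{gather}
P_\infty^{1/\gamma}\rho\le w,\qquad \rho s_M\le Cw,\label{eq:wbound}\\
w\ge\rho\Phi(\xi)+\Phi'(\xi)(\rho s_M-\rho\xi)\quad\text{for every }\xi\ge0.\label{eq:tangent}
\end{gather}
The function $\Pi$ is comparable to $(w-\bar w)^2$ on $[0,2\bar w]$ and to $w^\gamma$ on $[2\bar w,\infty)$. Together with \eqref{eq:wbound}, this gives
\begin{equation}\label{eq:coercive}
|w-\bar w|+|w^\gamma-\bar w^\gamma|\le C\big(\Pi+\sqrt\Pi\big),\qquad (\rho-\hat\rho)_++(\rho-\hat\rho)_+^\gamma\le C\,\Pi,
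\end{equation}
with $C=C(\gamma,P_\infty,\bar p)$.

\subsection{Admissible solutions to the Navier--Stokes--Fourier system}
We list only the properties that we use. The weak solutions of \cite{FN} and of \cite[Definition 2.1]{FLV} have all of them.

\begin{definition}\label{def:sol}
A triple $(\rho,u,\theta)$ with $\rho\ge0$ and $\theta>0$ a.e.\ is an \emph{admissible solution} with data $U_0$ if the following hold for every $T>0$, with values at $t=0$ computed from $U_0$.
\begin{enumerate}
\item We have $u,\theta\in L^2(0,T;H^1(\T^3))$, and $\int\E(t)\,dx=\int\E(0)\,dx$ for a.e.\ $t$.
\item The functions $\rho$ and $\rho u$ are weakly continuous in time with values in $L^\gamma$ and $L^{2\gamma/(\gamma+1)}$. For smooth scalar $\phi$, smooth vector fields $\zeta$, and all $t$,
\begin{align*}
\int\rho\phi\,dx\Big|_0^t&=\int_{Q_t}\rho\,\partial_t\phi+\rho u\cdot\nabla\phi,\\
\int\rho u\cdot\zeta\,dx\Big|_0^t&=\int_{Q_t}\rho u\cdot\partial_t\zeta+(\rho u\otimes u+pI-\nu\St):\nabla\zeta.
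\end{align*}
\item For smooth $\phi\ge0$ and a.e.\ $t$,
\[
\int\sigma\phi\,dx\Big|_0^t\ge\int_{Q_t}\sigma\,\partial_t\phi+\Big(\sigma u+\frac{\kappa\mathbf q}\theta\Big)\cdot\nabla\phi+\phi\Big(\frac{\nu\St:\nabla u}\theta+\frac{\kappa K|\nabla\theta|^2}{\theta^2}\Big).
\]
\end{enumerate}
\end{definition}

\subsection{A priori bounds on admissible solutions}\label{sec:apriori}
Let $\gamma\ge4/3$, and let $E_0$ be the initial total energy for $a=1$. Conservation of energy and \eqref{eq:wbound} give, uniformly in $\kappa,a,\nu$,
\begin{equation}\label{eq:energy}
\norm{\rho|u|^2+p}_{L^\infty_tL^1_x}+\norm{\rho+w}_{L^\infty_tL^\gamma_x}+\norm{\sigma}_{L^\infty_tL^{4/3}_x}\le C,\qquad \norm{a\theta^3}_{L^\infty_tL^{4/3}_x}\le a^{1/4}E_0^{3/4}.
\end{equation}
Integration by parts on the torus shows that $\int|\nabla u+\nabla^Tu-\frac23(\dv u)I|^2dx\ge2\int|\nabla u|^2dx$. The entropy inequality with $\phi=1$ therefore yields
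\begin{equation}\label{eq:diss}
\int_{Q_t}\frac\nu\Lambda|\nabla u|^2+\frac{\kappa K|\nabla\theta|^2}{\theta^2}\le\int\sigma\,dx\Big|_0^t\le C.
\end{equation}
The mean $\langle u\rangle$ of $u$ satisfies $|\langle u\rangle|\int\rho_0\,dx\le\norm{\rho u}_{L^1}+\norm{\rho}_{L^{6/5}}\norm{u-\langle u\rangle}_{L^6}$. Also, $\sqrt K$ is bounded in $L^\infty_tL^{8/3}_x$ for fixed $a$. Hence
\begin{equation}\label{eq:H1}
\norm{u}_{L^2(0,T;H^1)}\le C(\nu,T),\qquad \norm{\kappa\mathbf q/\theta}_{L^2_tL^{8/7}_x}\le C(a)\sqrt\kappa.
\end{equation}
Finally, the operator norm of $\St$ is at most $C(1+\theta)|\nabla u|$. Since $p\ge\frac a3\theta^4$, Young's inequality gives
\begin{equation}\label{eq:stress}
\nu|\St|\le\tfrac12p+g,\qquad g=C(a)\big(1+|\nabla u|^{4/3}\big),
\end{equation}
and $g$ is bounded in $L^{3/2}(Q_T)$ uniformly in $\kappa$.

\section{Proof of Proposition~\ref{prop:density}}\label{sec:density}
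We work on the torus $\X=(\R/2T\mathbb Z)\times\T^3$, with points $z=(t,x)$, and identify functions on $\X$ with periodic functions on $\R^4$. We write $D^2$ for the Hessian in $z$, and $\tr_x$ for the trace of the spatial $3\times3$ block of a matrix.

\subsection{Constructing the test functions}
For a convex function $W$, let $\MA(W)(E)=|\partial W(E)|$ be its Monge--Amp\`ere measure. We use the following standard facts; see \cite{Fig,Vil} for the first three and \cite{Li,CL} for the last.
\begin{enumerate}
\item[(M1)] $W$ has a second order expansion at almost every point. The resulting matrix $D^2W$ is the density of the absolutely continuous part of the distributional Hessian, and $\det D^2W$ is that of $\MA(W)$. The Hessians of two convex functions agree a.e.\ on the set where the functions agree.
\item[(M2)] If $W_j\to W$ locally uniformly, then $\MA(W_j)\to\MA(W)$ weakly.
\item[(M3)] On a ball, the equation $\MA(W)=f\,dz$, with $f\ge0$ bounded and continuous boundary values, has a convex solution that is continuous up to the boundary. It lies above every continuous convex function $W'$ with the same boundary values and $\MA(W')\ge f\,dz$.
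\item[(M4)] If $f\in C^\infty(\X)$ is positive with mean one, there is $v\in C^\infty(\X)$ with $I+D^2v>0$ and $\det(I+D^2v)=f$.
\end{enumerate}
Below, $D^2$ denotes the almost everywhere Hessian of (M1).

Fix exponents with
\begin{equation}\label{eq:beta}
\beta_0>0,\qquad 0<\beta_1<\beta_2,\qquad \beta_0+2\beta_1+\beta_2=1,
\end{equation}
and fix $L$ such that $L^{\beta_0},L^{\beta_1}\ge4$. For $k\ge0$ put
\[
b_k=L^{k\beta_0},\qquad n_k=L^{k\beta_1},\qquad h_k=L^{(k+1)\beta_2},\qquad N_k=\diag(b_k,n_k,n_k,n_k).
\]
Then $h_k\ge n_{k+1}\ge4n_k$, the ratio $n_k/h_k$ decays geometrically, and $b_{k+1}n_{k+1}^2h_k=L^{k+1}$.

\begin{lemma}\label{lem:test}
Let $f\in C^\infty(\X)$ be positive with mean one. There are functions $\psi_k$ on $\X$ and open sets $\X=O_0\supset O_1\supset\cdots$ with the following properties, where $C$ is independent of $f$ and $k$.
\begin{enumerate}
\item[(i)] $\psi_k+\frac12z\cdot N_{k+1}z$ is convex, the distribution $\nabla_x^2\psi_k$ belongs to $L^\infty$, and $|\nabla_x\psi_k|\le C$.
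\item[(ii)] $|O_k|\le CL^{-k}$, and $O_k=\emptyset$ if $L^k>8\max f$.
\item[(iii)] Let $j=j_k(z)=\max\{i\le k:z\in O_i\}$ and $H_k=D^2\psi_k+N_{j+1}$. Then $H_k\ge0$ and $\tr_xH_k\le6h_j$ a.e.
\item[(iv)] $\tr_xH_k\ge h_k$ a.e.\ in $O_{k+1}$, and $\det H_k\ge f$ a.e.\ outside $O_{k+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal C_k$ be the set of functions $v$ on $\X$ such that $W=v+\frac12z\cdot N_kz$ is convex and $\det D^2W\ge f$ a.e. By (M1), the last condition is equivalent to $\MA(W)\ge f\,dz$. Hence $\mathcal C_k$ is closed under uniform limits and under taking the maximum of two functions, and $\mathcal C_k\subset\mathcal C_{k+1}$. Periodicity and semiconvexity make each $\mathcal C_k$ equi-Lipschitz. Starting from the function $v_0\in\mathcal C_0$ given by (M4), we construct $\psi_k$ from $v_k\in\mathcal C_k$, and then $v_{k+1}$ from $\psi_k$.

\emph{Step 1: truncating the spatial Hessian.} Let $\psi_k$ be the Lasry--Lions envelope \cite{LL} of $v_k$ in $x$,
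\[
\psi_k(t,x)=\inf_{y\in\R^3}\Big[\tilde v(t,y)+\frac{h_k}2|x-y|^2\Big],\qquad \tilde v(t,y)=\sup_{y'\in\R^3}\Big[v_k(t,y+y')-\frac{h_k}2|y'|^2\Big].
\]
Expanding the squares shows that $\frac{h_k}2|x|^2-\psi_k(t,x)$ is the convex envelope in $x$ of $\frac{h_k}2|x|^2-v_k(t,x)$. Thus $\psi_k$ is the smallest function above $v_k$ with $\nabla_x^2\psi_k\le h_kI$ in the sense of distributions. At a point where $v_k<\psi_k$, the convex envelope is affine on a segment through that point. Therefore
\begin{equation}\label{eq:eigen}
h_k\text{ is an eigenvalue of }\nabla_x^2\psi_k\quad\text{a.e.\ in }\{v_k<\psi_k\}.
\end{equation}
As a supremum of convex functions, $\tilde v+\frac{b_k}2t^2+\frac{n_k}2|y|^2$ is convex in $(t,y)$. The quadratic form $\frac{h_k}2|x-y|^2+n_k|x|^2-\frac{n_k}2|y|^2$ is nonnegative because $h_k\ge2n_k$. Adding the two and minimizing in $y$, we find that $\psi_k+\frac{b_k}2t^2+n_k|x|^2$ is convex. In particular,
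\begin{equation}\label{eq:semiconvex}
\psi_k+\tfrac14z\cdot N_{k+1}z\quad\text{is convex.}
\end{equation}

\emph{Step 2: restoring the determinant.} Define
\[
v_{k+1}=\sup\{v\in\mathcal C_{k+1}:v\le\psi_k\},\qquad O_{k+1}=\{v_{k+1}<\psi_k\}.
\]
The family contains $v_k$, and its supremum is a uniform limit of its members. So $v_{k+1}\in\mathcal C_{k+1}$. By the minimality of $\psi_{k+1}$,
\begin{equation}\label{eq:nested}
v_k\le v_{k+1}\le\psi_{k+1}\le\psi_k,\qquad O_{k+1}\subset\{v_k<\psi_k\}\subset O_k.
\end{equation}

Let $W=v_{k+1}+\frac12z\cdot N_{k+1}z$ and $W^+=\psi_k+\frac12z\cdot N_{k+1}z$. We claim that $\MA(W)=f\,dz$ in $O_{k+1}$. Around a point of this set, choose a small closed ball on which $\max W<\min W^+$. Replace $W$ in this ball and its periodic copies by the solution of (M3) with boundary values $W$. The new function lies between $W$ and $W^+$. It is convex, since it is locally convex away from the spheres and is touched from below by $W$ on them. By the maximality of $v_{k+1}$ it equals $W$, which proves the claim.

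\emph{Step 3: the measure of $O_{k+1}$.} The measures $\MA(W)$ and $\MA(W^+)$ are periodic, and both give $\X$ the mass $|\X|\det N_{k+1}$. For smooth functions this follows by integration by parts, and in general by mollification and (M2). Where $W=W^+$ we have $\partial W\subset\partial W^+$, so $\MA(W)\le\MA(W^+)$ on $\X\setminus O_{k+1}$. Taking complements,
\[
\int_{O_{k+1}}\det(D^2\psi_k+N_{k+1})\,dz\le\MA(W^+)(O_{k+1})\le\MA(W)(O_{k+1})=\int_{O_{k+1}}f\,dz.
\]
By \eqref{eq:eigen} and \eqref{eq:semiconvex}, the matrix $X=D^2\psi_k+\frac12N_{k+1}$ satisfies $X\ge0$ and $\tr_xX\ge h_k$ a.e.\ in $O_{k+1}$. There,
\[
\det\big(X+\tfrac12N_{k+1}\big)\ge\det\big(\tfrac12N_{k+1}\big)\tr\big(2N_{k+1}^{-1}X\big)\ge\tfrac18b_{k+1}n_{k+1}^2h_k=\tfrac18L^{k+1}.
\]
Hence $L^{k+1}|O_{k+1}|\le8\int_{O_{k+1}}f\,dz$, which gives both parts of (ii).

\emph{Step 4: the remaining properties.} Let $l_k$ be the Lipschitz constant of $v_k$ in $x$. From its definition, $\psi_k$ is $l_k$-Lipschitz in $x$ and $\psi_k\le v_k+l_k^2/(2h_k)$. By \eqref{eq:nested} and the semiconvexity of $v_{k+1}$, for a.e.\ $z$, every unit vector $e$, and every $r>0$,
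\[
r\,e\cdot\nabla_xv_{k+1}-\frac{n_{k+1}}2r^2\le v_{k+1}(t,x+re)-v_{k+1}(t,x)\le l_kr+\frac{l_k^2}{2h_k}.
\]
Optimizing in $r$ gives $l_{k+1}\le(1+\sqrt{n_{k+1}/h_k})\,l_k$. Since $l_0\le C$, the sequence $l_k$ is bounded. Together with Step 1, this proves (i).

If $j\le k$, then $v_{j+1}\le\psi_k\le\psi_j$. These three functions agree outside $O_{j+1}$, and so do their Hessians almost everywhere on that set. Thus $D^2\psi_k=D^2\psi_j$ a.e.\ on $\{j_k=j\}$, and (iii) follows from Step 1. Outside $O_{k+1}$ we also have $H_k=D^2v_{j+1}+N_{j+1}$ a.e., so that $\det H_k\ge f$. The first part of (iv) follows from \eqref{eq:eigen} and $H_k\ge0$.
\end{proof}

\subsection{Testing the equations}
In the rest of this section, constants may depend on the quantities listed in Proposition~\ref{prop:density} and on the $\beta_i$, but not on $\kappa$, $f$, or $k$. Extend $\rho,p,\St,g$ to $\X$ as even functions of $t$, and $u$ as an odd function. Let
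\[
A=\rho\,(1,u)\otimes(1,u)+pI_x,\qquad A'=A-\tfrac12pI_x,\qquad I_x=\diag(0,1,1,1).
\]
Both matrices are nonnegative, and $\det A'=\rho p^3/8$.

For $\psi\in C^\infty(\X)$ put $\psi^e(t,x)=\psi(t,x)+\psi(-t,x)$. Use $\phi=\partial_t\psi^e$, which vanishes at $t=0$ and $t=T$, and $\zeta=\nabla_x\psi^e$ in Definition~\ref{def:sol}. Adding the two identities gives
\[
\int_\X A:D^2\psi-\nu\St:\nabla_x^2\psi\,dz=\int\rho u\cdot\nabla_x\psi^e\,dx\Big|_0^T\le C\norm{\nabla_x\psi}_{L^\infty}.
\]
We apply this to mollifications of $\psi_k$. By Lemma~\ref{lem:test}(i), Fatou's lemma applies to the first term after adding $A:N_{k+1}$, and dominated convergence applies to the second. Hence
\[
\int_\X A:D^2\psi_k\,dz\le C+\int_\X\nu\St:\nabla_x^2\psi_k\,dz.
\]
With $j=j_k(z)$, we have $A:N_{j+1}=b_{j+1}\rho+n_{j+1}(\rho|u|^2+3p)$. By \eqref{eq:stress} and Lemma~\ref{lem:test}(iii),
\[
\nu\St:\nabla_x^2\psi_k\le(\tfrac12p+g)(\tr_xH_k+3n_{j+1})\le\tfrac12p\tr_xH_k+\tfrac32n_{j+1}p+9h_jg.
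\]
It follows that
\begin{equation}\label{eq:tested}
\int_\X A':H_k\,dz\le Y_k:=Y+5\sum_{j=0}^kn_{j+1}\int_{O_j}p\,dz,
\end{equation}
where
\[
Y=C+\sum_{j\ge0}\int_{O_j}b_{j+1}\rho+n_{j+1}\rho|u|^2+9h_jg\,dz.
\]

The pressure is only known to be bounded in $L^1$, but \eqref{eq:tested} itself controls it on the next set. Indeed, $A':H_k\ge\frac12p\tr_xH_k$, so Lemma~\ref{lem:test}(iv) gives $h_k\int_{O_{k+1}}p\,dz\le2Y_k$. Therefore
\[
Y_{k+1}\le(1+10n_{k+2}/h_k)\,Y_k,
\]
and $Y_k\le CY_0\le CY$ for all $k$. Now take $k$ so large that $O_{k+1}=\emptyset$. The inequality $A':H_k\ge4(\det A'\det H_k)^{1/4}$ yields
\begin{equation}\label{eq:key}
\int_\X(\rho p^3f)^{1/4}\,dz\le CY.
\end{equation}

\subsection{Improving the exponent}
Suppose that $\norm{\rho}_{L^{1/\alpha}(\X)}\le C$ for some $\alpha\in[\frac12,\frac35]$. By \eqref{eq:energy}, this holds for $\alpha=\frac35$. Write $\rho|u|^2=(\rho|u|^2)^{2/5}\rho^{3/5}|u|^{6/5}$, and use the bounds on $\rho|u|^2$ in $L^\infty_tL^1_x$ and on $u$ in $L^2_tL^6_x$. H\"older's inequality gives
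\[
\norm{\rho|u|^2}_{L^{1/\alpha'}(\X)}\le C,\qquad \alpha'=\tfrac35(1+\alpha).
\]
Choose
\[
\eta=\frac{33\alpha-17}{60},\qquad \beta_0=1-\alpha+\eta,\qquad \beta_1=1-\alpha'+\eta,\qquad \beta_2=\frac13+\eta.
\]
Then $60(\beta_0,\beta_1,\beta_2)=(43-27\alpha,\ 7-3\alpha,\ 3+33\alpha)$, so \eqref{eq:beta} holds. By H\"older's inequality and Lemma~\ref{lem:test}(ii), the $j$-th term of $Y$ is at most $CL^{j\eta}$, and it vanishes if $L^j>8\max f$. For $\eta\ne0$, \eqref{eq:key} becomes
\begin{equation}\label{eq:boot}
\int_\X(\rho p^3f)^{1/4}\,dz\le C\norm{f}_{L^\infty}^{\max(\eta,0)}.
\end{equation}
By smoothing with the heat kernel and Fatou's lemma, this extends to every bounded $f\ge0$ with mean one.

Suppose that $\eta>0$. For $\tau\ge1$, we have $\rho p^3\ge P_\infty^3\tau^6$ on $E=\{\rho>\tau\}$, because $\gamma\ge5/3$. If $|E|>0$, taking $f$ proportional to $\mathbf 1_E$ gives $\tau^{3/2}|E|^{3/4+\eta}\le C$. Hence $\alpha$ may be replaced by any number larger than $\frac12+\frac23\eta$.

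For $\alpha=\frac35$ this threshold is $\frac{239}{450}$, so we may take $\alpha=\frac8{15}$. The threshold is then $\frac12+\frac1{150}$, so we may take $\alpha=\frac{51}{100}$. For this value, $\eta<0$. Finally, choose $f$ proportional to $F=\min(\rho^{1/3}p,\tau)$ in \eqref{eq:boot}. We obtain $(\int_\X F\,dz)^{3/4}\le C$, and letting $\tau\to\infty$ proves Proposition~\ref{prop:density}.\qed

\section{Proof of Proposition~\ref{prop:main} and of the theorems}\label{sec:proof}

\subsection{Heat conductivity limit}\label{sec:kappa}
Let $\gamma\ge4/3$. Fix $a$, $\nu$, $T$, and a non-conducting limit $U^{a,\nu}=(\rho,m,\E)$. Along a subsequence of the defining sequence, $u^\kappa\rightharpoonup u$ in $L^2(0,T;H^1)$, and
\[
w^\kappa\to w,\qquad \sigma^\kappa\to\sigma,\qquad \tfrac{4a}3(\theta^\kappa)^3\to\sigma_R\qquad\text{weakly-$*$ in }L^\infty_tL^{4/3}_x.
\]
From now on, $w$ and $\sigma$ denote these weak limits.

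We use the following case of \cite[Lemma 6.3]{Fei04}. If $v^\kappa$ is bounded in $L^\infty_tL^{4/3}_x$ and $\partial_tv^\kappa\ge\dv F^\kappa$, with $F^\kappa$ bounded in $L^1_tL^r_x$ for some $r>1$, then $v^\kappa$ is precompact in $L^2(0,T;H^{-1})$. By Section~\ref{sec:apriori}, this applies to $\rho^\kappa$ and $\sigma^\kappa$, whose fluxes are bounded in $L^2_tL^{12/11}_x$. Thus $m=\rho u$ and $\sigma^\kappa u^\kappa\rightharpoonup\sigma u$. The heat flux disappears by \eqref{eq:H1}, and we obtain
\begin{equation}\label{eq:limit}
\partial_t\rho+\dv(\rho u)=0,\qquad \partial_t\sigma+\dv(\sigma u)\ge0.
\end{equation}
Here and below, such relations are understood weakly on $[0,T)\times\T^3$, with the initial data included. Lower semicontinuity in \eqref{eq:diss} gives
\begin{equation}\label{eq:limitdiss}
\int\sigma\,dx\Big|_0^t\ge\frac\nu\Lambda\int_{Q_t}|\nabla u|^2\quad\text{for a.e.\ }t.
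\end{equation}
The inequality \eqref{eq:tangent} is linear in $(w,\rho,\rho s_M)$. Hence, for every bounded measurable $\xi(t,x)\ge0$,
\begin{equation}\label{eq:limittangent}
w\ge\rho\Phi(\xi)+\Phi'(\xi)(\sigma-\sigma_R-\rho\xi)\quad\text{a.e.}
\end{equation}

Next let
\[
D^\kappa(t)=\int\tfrac12\rho^\kappa|u^\kappa|^2+\Pi(w^\kappa)+a(\theta^\kappa)^4\,dx=\int\E^\kappa-c_0w^\kappa+\bar p\,dx.
\]
By conservation of energy, $D^\kappa$ converges weakly-$*$ in $L^\infty(0,T)$ to
\begin{equation}\label{eq:D}
D(t)=\D_0+a\int\theta_0^4\,dx+c_0\int w_0-w(t)\,dx.
\end{equation}
We average \eqref{eq:coercive} over $\T^3$ and over a time interval, use Jensen's inequality for the square root and weak lower semicontinuity for the convex terms, and then shrink the interval. For a.e.\ $t$ this gives
\begin{equation}\label{eq:lsc}
\begin{gathered}
\int\frac{|m|^2}{2\rho}\,dx\le D,\qquad \int(\rho-\hat\rho)_++(\rho-\hat\rho)_+^\gamma\,dx\le CD,\\
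\norm{w-\bar w}_{L^1}+\norm{\E-\bar\E}_{\mathcal M}\le C\big(D+\sqrt D\big),
\end{gathered}
\end{equation}
with $C=C(\gamma,P_\infty,\bar p)$.

\subsection{Constructing the shift}\label{sec:shift}
Let $\xi_0$ be measurable with values in a compact interval $J$. There is a weak solution $\xi$, with values in $J$, of
\begin{equation}\label{eq:transport}
\partial_t\xi+u\cdot\nabla\xi=0,\qquad \xi(0)=\xi_0,
\end{equation}
where $u\cdot\nabla\xi$ means $\dv(\xi u)-\xi\dv u$. Indeed, one mollifies $u$, solves by characteristics, and takes a weak-$*$ limit. We fix any such solution.

\begin{lemma}\label{lem:chain}
Let $u\in L^2(0,T;H^1)$ and let $\xi$ be as above. Let $0\le\rho\in L^2(Q_T)$ and $0\le\sigma\in L^\infty_tL^{4/3}_x$ satisfy \eqref{eq:limit}, with nonnegative data in $L^1$. Let $B(\xi,\rho,\sigma)$ be a $C^1$ function on $J\times[0,\infty)^2$ such that, for some $C$ and $M$,
\[
|B|+|B_\xi|\le C(1+\rho),\qquad |B_\rho|\le C,\qquad 0\le B_\sigma\le C\,\mathbf 1_{\{\sigma\le M\}}.
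\]
Then for a.e.\ $t$,
\[
\int B\,dx\Big|_0^t\ge\int_{Q_t}(B-\rho B_\rho-\sigma B_\sigma)\dv u.
\]
\end{lemma}

\begin{proof}
Let $\varphi$ be a mollifier on the unit ball that is the square of a smooth function, so that $|\nabla\varphi|\le C\varphi^{1/3}$. Write $v_\epsilon=v*\varphi_\epsilon$ for mollification in $x$, and set
\[
r_\epsilon[v]=\dv(v_\epsilon u)-\dv(vu)_\epsilon=v_\epsilon\dv u+\int v(y)\,(u(x)-u(y))\cdot\nabla\varphi_\epsilon(x-y)\,dy.
\]
The commutator lemma \cite[Lemma II.1]{DL} gives $r_\epsilon[v]\to0$ in $L^1(Q_T)$ for $v\in L^2(Q_T)$. Since $\xi$ is bounded, it also gives $r'_\epsilon:=\partial_t\xi_\epsilon+u\cdot\nabla\xi_\epsilon\to0$ in $L^2(Q_T)$.

For each $x$, the function $\sigma_\epsilon(t,x)-\sigma_{0,\epsilon}(x)+\int_0^t\dv(\sigma u)_\epsilon\,d\tau$ agrees for a.e.\ $t$ with a nonnegative nondecreasing function. Since $B_\sigma\ge0$, the chain rule holds as an inequality:
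\[
\int B\,dx\Big|_0^t\ge\int_{Q_t}(B-\rho_\epsilon B_\rho-\sigma_\epsilon B_\sigma)\dv u+B_\xi r'_\epsilon+B_\rho r_\epsilon[\rho]+B_\sigma r_\epsilon[\sigma].
\]
Here $B$ and its derivatives are evaluated at $(\xi_\epsilon,\rho_\epsilon,\sigma_\epsilon)$. Both $B$ and the coefficient of $\dv u$ are bounded by $C(1+\rho_\epsilon)$, so they converge in $L^2(Q_T)$. The initial term converges for the same reason, and the terms with $r'_\epsilon$ and $r_\epsilon[\rho]$ tend to zero. It remains to show that
\begin{equation}\label{eq:comm}
\mathbf 1_{\{\sigma_\epsilon\le M\}}\,r_\epsilon[\sigma]\to0\quad\text{in }L^1(Q_T).
\end{equation}

Let $v=(\sigma-N)_+$. As $\sigma-v$ is bounded, $r_\epsilon[\sigma-v]\to0$ in $L^1(Q_T)$. Define
\[
G_\epsilon(x)=\frac1\epsilon\Big(\epsilon^{-3}\int_{|y-x|<\epsilon}|u(x)-u(y)|^6\,dy\Big)^{1/6}.
\]
Inserting the mean of $u$ over the ball and using the Sobolev--Poincar\'e inequality, we get $\norm{G_\epsilon}_{L^2}\le C\norm{\nabla u}_{L^2}$. Now write $v|\nabla\varphi|\le C(v\varphi)^{1/3}v^{2/3}$ and apply H\"older's inequality with exponents $3,2,6$. This gives
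\[
|r_\epsilon[v]|\le C\,v_\epsilon^{1/3}\Big(\epsilon^{-3}\int_{|y-x|<\epsilon}v^{4/3}\,dy\Big)^{1/2}\big(|\dv u|+G_\epsilon\big).
\]
Since $v_\epsilon\le\sigma_\epsilon$, we conclude that
\[
\int_{\{\sigma_\epsilon\le M\}}|r_\epsilon[v]|\le CM^{1/3}\norm{(\sigma-N)_+}_{L^{4/3}(Q_T)}^{2/3}\norm{\nabla u}_{L^2(Q_T)}.
\]
The right side does not depend on $\epsilon$ and tends to zero as $N\to\infty$. This proves \eqref{eq:comm}.
\end{proof}

Let $\chi_M$ be a concave nondecreasing $C^1$ function that is the identity on $[0,M]$ and constant on $[2M,\infty)$. Then
\begin{equation}\label{eq:chi}
\chi_M(\sigma)\le\sigma,\qquad 0\le\chi_M(\sigma)-\sigma\chi_M'(\sigma)\le\chi_M(\sigma)\mathbf 1_{\{\sigma>M\}}.
\end{equation}

\begin{lemma}\label{lem:compare}
In the setting of Lemma~\ref{lem:chain}, the integral $\int\rho\,b(\xi)\,dx$ is conserved for every $b\in C^1(J)$. If moreover $J=[0,k]$ and $\rho_0\xi_0\le\sigma_0$, then $\rho\xi\le\sigma$ a.e.\ in $Q_T$.
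\end{lemma}

\begin{proof}
For the first statement take $B=\pm\rho\,b(\xi)$. For the second, put $y=\rho\xi-\chi_M(\sigma)$ and take $B=-F(y)$, where $F(y)=(y_+^2+\eta^2)^{1/2}-\eta$ with $\eta>0$. Lemma~\ref{lem:chain} gives
\[
\int F(y)\,dx\Big|_0^t\le\int_{Q_t}\Big[F(y)-yF'(y)-F'(y)\big(\chi_M(\sigma)-\sigma\chi_M'(\sigma)\big)\Big]\dv u.
\]
We have $|F-yF'|\le\eta$ and $0\le F'\le\mathbf 1_{\{y>0\}}$. By \eqref{eq:chi}, the last product in the bracket vanishes unless $M\le\chi_M(\sigma)<k\rho$, and then it is at most $k\rho$. Letting $\eta\to0$,
\[
\int(\rho\xi-\sigma)_+(t)\,dx\le k\int_{\{\sigma_0>M\}}\rho_0\,dx+k\int_{Q_T\cap\{k\rho>M\}}\rho\,|\dv u|.
\]
Since $\rho\dv u\in L^1(Q_T)$, the right side tends to zero as $M\to\infty$.
\end{proof}

The size of $\norm{\rho}_{L^2}$ does not appear in these conclusions. This is why the dependence on $a$ and $\nu$ in Proposition~\ref{prop:density} is harmless.

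\subsection{Vanishing dissipation limit}
We now prove Proposition~\ref{prop:main}. Let $\gamma\ge5/3$ and keep the notation of Section~\ref{sec:kappa}. By Proposition~\ref{prop:density}, $\rho\in L^2(Q_T)$. In this subsection $C$ depends only on $\gamma$, $P_\infty$, and $\bar p$.

\emph{Step 1: pressure and velocity.} Fix $k>0$. Let $\xi$ solve \eqref{eq:transport} with $\xi_0=\min(s_M(\rho_0,\theta_0),k)$, where $\xi_0=k$ in vacuum. Put $\underline w=\rho\Phi(\xi)$ and
\[
\varepsilon=\int w_0-\underline w_0\,dx+\tfrac43\Phi'(k)a^{1/4}E_0^{3/4}+a\int\theta_0^4\,dx.
\]
Note that $\underline w_0$ increases to $w_0$ as $k\to\infty$. Lemma~\ref{lem:compare} and \eqref{eq:limittangent} give
\begin{equation}\label{eq:lower}
w\ge\underline w-\Phi'(k)\sigma_R,\qquad \int\underline w\,dx=\int\underline w_0\,dx.
\end{equation}
By \eqref{eq:energy}, it follows that $\int w\,dx\ge\int w_0\,dx-\varepsilon$. Hence \eqref{eq:D} yields
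\[
D(t)\le d:=\D_0+(1+c_0)\varepsilon.
\]
By \eqref{eq:lsc}, $U^{a,\nu}$ satisfies \eqref{eq:est1} and \eqref{eq:est2} with $d$ in place of $\D_0$.

\emph{Step 2: density.} Let $\delta=d+\sqrt d$. By \eqref{eq:lower}, \eqref{eq:lsc}, and \eqref{eq:coercive} at $t=0$,
\[
\norm{\underline w-\bar w}_{L^1}=2\int(\underline w-\bar w)_+\,dx+\int\bar w-\underline w_0\,dx\le C\delta.
\]
Let $R=\bar w/\Phi(\xi)$. This is the density of a gas with entropy $\xi$ at pressure $\bar p$. We have $0<R\le\hat\rho$ and $\underline wR=\bar w\rho$. Thus $\rho-R=R(\underline w-\bar w)/\bar w$, and
\begin{equation}\label{eq:close}
\norm{\underline w-\bar w}_{L^1}+\norm{\rho-R}_{L^1}\le C\delta
\end{equation}
for a.e.\ $t$, and also for $t=0$.

Let $\bar\rho_\ell=\bar\rho*\varphi_\ell$, so that
\[
\norm{\bar\rho_\ell-\bar\rho}_{L^1}\le\omega(\ell),\qquad \norm{\nabla\bar\rho_\ell}_{L^1}\le C\omega(\ell)/\ell,\qquad \norm{\nabla\bar\rho_\ell}_{L^\infty}\le C/\ell.
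\]
Consider
\[
\mathcal J(t)=\int\underline w\,(R-\bar\rho_\ell)^2\,dx=\bar w\int\rho R\,dx-2\bar w\int\rho\bar\rho_\ell\,dx+\int\underline w\,\bar\rho_\ell^2\,dx.
\]
The first integral on the right is conserved by Lemma~\ref{lem:compare}. The third changes by at most $C\delta$, by \eqref{eq:close}. For the second, \eqref{eq:lsc} gives $\int\rho|\nabla\bar\rho_\ell|^2dx\le C\ell^{-2}(\omega(\ell)+d)$. The continuity equation then yields
\[
\Big|\int(\rho-\rho_0)\bar\rho_\ell\,dx\Big|\le\int_{Q_t}|m||\nabla\bar\rho_\ell|\le\frac{Ct\sqrt d}\ell\sqrt{\omega(\ell)+d}\le C\Big(\omega(\ell)+d+\frac{t^2d}{\ell^2}\Big).
\]
Moreover, \eqref{eq:close} gives $\mathcal J(0)\le C(\delta+\norm{\rho_0-\bar\rho}_{L^1}+\omega(\ell))$. Since $\mathcal G$ is $2$-Lipschitz and $\mathcal G(y)\le y^2$, one more use of \eqref{eq:close} shows that
\[
\int\mathcal G(\rho-\bar\rho)\,dx\le C\big(\mathcal J(t)+\delta+\omega(\ell)\big).
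\]
Combining these bounds, $U^{a,\nu}$ satisfies \eqref{eq:est3} with $d$ in place of $\D_0$.

\emph{Step 3: radiation and viscosity.} The left sides of \eqref{eq:est1}--\eqref{eq:est3} are convex. After averaging over a time interval they are weakly-$*$ lower semicontinuous, so the estimates pass to the limit along $(a_j,\nu_j)\to(0,0)$. The number $d$ does not depend on $\nu$, and it tends to $\D_0$ when first $a\to0$ and then $k\to\infty$. This proves Proposition~\ref{prop:main}.\qed

\subsection{Stability and uniqueness of vanishing dissipation limits}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Pi(w)\le C|w^\gamma-\bar p|$, the assumption \eqref{eq:data} gives $\D_0^n\to0$. The convergence of $\E^n$ follows from \eqref{eq:est2}. In \eqref{eq:est3} let $n\to\infty$ and then $\ell\to0$. As $\omega(\ell)\to0$, we obtain $\rho^n\to\bar\rho$ in $L^\infty_tL^1_x$. The inequality
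\[
|\rho-\bar\rho|^\gamma\le C\big(|\rho-\bar\rho|+(\rho-\hat\rho)_+^\gamma\big)
\]
and \eqref{eq:est2} improve this to convergence in $L^\infty_tL^\gamma_x$. Finally, H\"older's inequality and \eqref{eq:est1} give $\norm{m^n}_{L^{2\gamma/(\gamma+1)}}^2\le2\D_0^n\norm{\rho^n}_{L^\gamma}$, which tends to zero uniformly in time.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
We use the notation of Section~\ref{sec:kappa}. Now $\D_0=0$, and constants do not depend on $a$ or $\nu$. We no longer know that $\rho\in L^2$, so we truncate at a fixed level and absorb the error by the viscous dissipation.

The function $\xi_0=s_M(\bar\rho,\bar\theta)$ takes values in a compact interval $J\subset(0,\infty)$. Let $\xi$ solve \eqref{eq:transport}. Put $A_1(\xi)=\Phi'(\xi)$, $A_2(\xi)=\Phi(\xi)-\xi\Phi'(\xi)$, and
\[
\mathcal I(t)=\int A_1(\xi)\sigma+A_2(\xi)\rho\,dx.
\]
Then $\mathcal I(0)\ge\bar w$, and \eqref{eq:limittangent} gives $\int w\,dx\ge\mathcal I(t)-C\int\sigma_R\,dx$. By Young's inequality, $\int\sigma_R\,dx\le\eta D+C_\eta a$ for every $\eta>0$. Hence \eqref{eq:D} yields
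\begin{equation}\label{eq:DI}
D(t)\le Ca-2c_0\big(\mathcal I(t)-\mathcal I(0)\big).
\end{equation}

By \eqref{eq:wbound}, we can fix $M\ge\norm{\bar\rho+\sigma_0}_{L^\infty}$, independent of $\kappa,a,\nu$, such that
\[
\rho^\kappa+\sigma^\kappa\le M-1+C\big(\Pi(w^\kappa)+a(\theta^\kappa)^4\big).
\]
Convexity then gives $|\{\rho(t)+\sigma(t)>M\}|\le\int(\rho+\sigma-M+1)_+\,dx\le CD(t)$.

Let $c_i=\min_JA_i$, so that $c_1>0$. We apply Lemma~\ref{lem:chain} twice, with the zero function in the role of the square integrable density. First we take the supersolution $\sigma$ and $B=(A_1(\xi)-c_1)\chi_M(\sigma)$. Then we take the supersolution $\rho\in L^\infty_tL^{4/3}_x$ and $B=(A_2(\xi)-c_2)\chi_M(\rho)$. The truncations do not change the initial data. Using \eqref{eq:chi} and conservation of mass, we find
\[
\mathcal I(t)-\mathcal I(0)\ge c_1\int\sigma\,dx\Big|_0^t-C\int_{Q_t\cap\{\rho+\sigma>M\}}|\dv u|.
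\]
With \eqref{eq:limitdiss} and \eqref{eq:DI}, this gives, for some $c>0$,
\[
D(t)+c\nu\int_0^t\norm{\nabla u}_{L^2}^2\,d\tau\le Ca+C\int_0^t\sqrt D\,\norm{\nabla u}_{L^2}\,d\tau.
\]
By the inequalities of Young and Gr\"onwall, $D(t)\le Ca\,e^{Ct/\nu}$. For fixed $\nu$, \eqref{eq:lsc} shows that $m^{a,\nu}\to0$ in $L^\infty_tL^1_x$ and $\E^{a,\nu}\to\bar\E$ in $L^\infty(0,T;\mathcal M)$ as $a\to0$. The continuity equation then forces $\rho^{a,\nu}\to\bar\rho$ weakly-$*$.
\end{proof}

\begin{thebibliography}{GHLW26}

\bibitem[BCD21]{BCD} E. Bru\`e, M. Colombo, and C. De Lellis, \emph{Positive solutions of transport equations and classical nonuniqueness of characteristic curves}, Arch. Ration. Mech. Anal. 240 (2021), 1055--1090.

\bibitem[CL04]{CL} L. Caffarelli and Y. Y. Li, \emph{A Liouville theorem for solutions of the Monge--Amp\`ere equation with periodic data}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 21 (2004), 97--120.

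\bibitem[CDK15]{CDK} E. Chiodaroli, C. De Lellis, and O. Kreml, \emph{Global ill-posedness of the isentropic system of gas dynamics}, Comm. Pure Appl. Math. 68 (2015), 1157--1190.

\bibitem[Daf79]{Daf} C. M. Dafermos, \emph{The second law of thermodynamics and stability}, Arch. Rational Mech. Anal. 70 (1979), 167--179.

\bibitem[DS10]{DS} C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{On admissibility criteria for weak solutions of the Euler equations}, Arch. Ration. Mech. Anal. 195 (2010), 225--260.

\bibitem[DiP79]{DiP} R. J. DiPerna, \emph{Uniqueness of solutions to hyperbolic conservation laws}, Indiana Univ. Math. J. 28 (1979), 137--188.

\bibitem[DL89]{DL} R. J. DiPerna and P.-L. Lions, \emph{Ordinary differential equations, transport theory and Sobolev spaces}, Invent. Math. 98 (1989), 511--547.

\bibitem[FLV26]{FLV} C. Faile, I. Lacroix-Violet, and A. F. Vasseur, \emph{Uniqueness and stability of entropy waves among vanishing dissipation limits from the Navier--Stokes--Fourier system}, arXiv:2610.14383.

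\bibitem[Fei04]{Fei04} E. Feireisl, \emph{Dynamics of viscous compressible fluids}, Oxford University Press, 2004.

\bibitem[Fei16]{Fei16} E. Feireisl, \emph{Vanishing dissipation limit for the Navier--Stokes--Fourier system}, Commun. Math. Sci. 14 (2016), 1535--1551.

\bibitem[FN17]{FN} E. Feireisl and A. Novotn\'y, \emph{Singular limits in thermodynamics of viscous fluids}, 2nd ed., Birkh\"auser, 2017.

\bibitem[Fig17]{Fig} A. Figalli, \emph{The Monge--Amp\`ere equation and its applications}, European Mathematical Society, 2017.

\bibitem[GHLW26]{GHLW} G. Gong, L. He, L. Liu, and S. Wang, \emph{Vanishing dissipation limit of planar contact discontinuities for the Navier--Stokes--Fourier system in $\R^3$}, arXiv:2612.27879.

\bibitem[HPZ26]{HPZ} G. Hong, H. Peng, and C. Zhu, \emph{Global renormalized finite-energy weak solutions to the three-dimensional compressible Navier--Stokes system on tori for $\gamma>4/3$}, arXiv:2611.25843.

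\bibitem[JJN13]{JJN} D. Jessl\'e, B. J. Jin, and A. Novotn\'y, \emph{Navier--Stokes--Fourier system on unbounded domains: weak solutions, relative entropies, weak-strong uniqueness}, SIAM J. Math. Anal. 45 (2013), 1907--1951.

\bibitem[KVW21]{KVW} M.-J. Kang, A. F. Vasseur, and Y. Wang, \emph{Uniqueness of a planar contact discontinuity for 3D compressible Euler system in a class of zero dissipation limits from Navier--Stokes--Fourier system}, Comm. Math. Phys. 384 (2021), 1751--1782.

\bibitem[LL86]{LL} J.-M. Lasry and P.-L. Lions, \emph{A remark on regularization in Hilbert spaces}, Israel J. Math. 55 (1986), 257--266.

\bibitem[Li90]{Li} Y. Y. Li, \emph{Some existence results for fully nonlinear elliptic equations of Monge--Amp\`ere type}, Comm. Pure Appl. Math. 43 (1990), 233--271.

\bibitem[Lio98]{Lio} P.-L. Lions, \emph{Mathematical topics in fluid mechanics. Vol. 2: Compressible models}, Oxford University Press, 1998.

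\bibitem[Mal+16]{MMM} D. Maltese, M. Mich\'alek, P. B. Mucha, A. Novotn\'y, M. Pokorn\'y, and E. Zatorska, \emph{Existence of weak solutions for compressible Navier--Stokes equations with entropy transport}, J. Differential Equations 261 (2016), 4448--4485.

\bibitem[Ser18]{Ser} D. Serre, \emph{Divergence-free positive symmetric tensors and fluid dynamics}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 35 (2018), 1209--1234.

\bibitem[VW15]{VW} A. Vasseur and Y. Wang, \emph{The inviscid limit to a contact discontinuity for the compressible Navier--Stokes--Fourier system using the relative entropy method}, SIAM J. Math. Anal. 47 (2015), 4350--4359.

\bibitem[Vil03]{Vil} C. Villani, \emph{Topics in optimal transportation}, American Mathematical Society, 2003.

\end{thebibliography}
\end{document}
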